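\documentclass[11pt,letterpaper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\hd}[1]{\vskip.3cm\noindent\textbf{#1}}
\newcommand{\rf}{\vskip.15cm\noindent}

\title{\scshape How Much Can Hidden Motives Hide?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller commits to an arbitrary signal about an object's value and about her own profit from its sale. I bound what the buyer loses from not observing that profit, uniformly over the distribution of profits. Suppose demand is convex, so that full disclosure is optimal under transparency. If the value is log-concave, the buyer's posterior mean is at least half as dispersed as the value itself. If it is normal, he is Blackwell better informed than by a normal signal that explains half of its variance. Both bounds are sharp. For every demand function and log-concave value, hidden motives preserve a universal fraction of the belief movement that transparency would produce, whereas transparency can turn almost full disclosure into none. These results rest on a general inequality for multidimensional persuasion: given any message, the expected divergence of the optimal posterior mean is at least the number of directions in which the sender's objective is convex.
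\end{abstract}

\section{Introduction}

A broker who recommends a fund, a platform that ranks a product and a physician who prescribes a drug may each earn an amount that the client cannot see. The usual remedy is to make them declare it. Onuchic (2025) asks whether this remedy works when the advisor can commit to a communication policy, and finds that the answer turns on the buyer's demand. With convex demand, a seller whose profit is public discloses everything. With concave demand she discloses nothing, and it is only the wish to steer the buyer toward profitable objects that makes her speak.

These findings give the sign of the effect in two polar cases. A regulator also needs its size, and needs it for demand functions that are neither convex nor concave. One might expect no general answer. The distribution of profits is what a regulator knows least about. Moreover, once the seller may use any signal, she faces the two-dimensional persuasion problem of Rayo and Segal (2010), which has been solved explicitly only in special cases.

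I show that there is a general answer, and that it is one-sided. Hiding the seller's motives can cost the buyer only a bounded share of his information, whatever the distribution of those motives. Revealing them can cost him nearly all of it.

Section \ref{sec:opt} begins with a result that is not specific to advice. A sender's payoff depends on the posterior mean of a multidimensional state, and is convex in $k$ directions and concave in the others. Theorem \ref{th:1} bounds from below the response of the optimal posterior mean to the state, message by message and for any prior density. Under a normal prior, it implies that the sender reveals at least $k$ dimensions' worth of variance. Theorem \ref{th:2} applies this to the seller. For every demand function, she announces a score that increases in both value and profitability. Wherever demand is convex, a unit of value raises the buyer's belief by at least one half on average.

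Section \ref{sec:tr} evaluates transparency. With convex demand and a log-concave value, every interquantile range of the buyer's belief is at least half that of the value. With a normal value, normal profits are the buyer's worst case in the Blackwell order, and they leave him half of the variance (Theorem \ref{th:3}). For arbitrary demand and a log-concave value, the buyer's beliefs move by at least a universal fraction of what they would move under transparency (Theorem \ref{th:4}). No bound holds in the other direction, because widely dispersed profits make the seller almost fully informative even when transparency would silence her (Proposition \ref{pr:1}). Section \ref{sec:many} extends the factor of one half to any number of products.

\subsection{Related Literature}

The question and the model are from Onuchic (2025), whose seller chooses between disclosing and concealing a piece of evidence. She points to the unrestricted problem as one that has resisted characterization. Rayo and Segal (2010) show that pools slope downward in that problem when demand is linear. Theorem \ref{th:2} shows that, when value and profitability are independent, they do so for every demand function.

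The closest mathematical work describes the geometry of optimal signals. Rochet and Vila (1994), Kramkov and Xu (2022) and Kramkov and S\^{i}rbu (2023) establish duality, existence and uniqueness for quadratic objectives. Tamura (2018) solves the quadratic-normal case. For general objectives, Dworczak and Kolotilin (2024) and Malamud and Schrimpf (2021) support the optimum by a convex price function and give conditions for it to be deterministic. The latter also relate the dimension of the set of posterior means to the number of convex directions. Kleiner, Moldovanu, Strack and Whitmeyer (2024) and Wang (2026) study extreme points of the feasible set. I use the price function throughout, and the existence, uniqueness and dimension statements in Theorem \ref{th:1} are essentially theirs. Dimension, however, does not measure information: a short curve of posterior means conveys almost none. To my knowledge the inequality in Theorem \ref{th:1}, and the distribution-free bounds that follow from it, are new. They complement the ordinal comparative statics of Curello and Sinander (2022).

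Three ideas come from elsewhere. That a Jacobian varies affinely along a pool is familiar from the theory of principal curves (Duchamp and Stuetzle, 1996). The passage from derivatives to variances is Stein's (1981) integration by parts; Nourdin and Viens (2009) draw normal comparisons from bounds of this kind. The relaxation used for Theorem \ref{th:2} is in the spirit of the majorization approach of Kleiner, Moldovanu and Strack (2021).

\section{Environment}

A seller (she) offers an object to a buyer (he). The object has a \emph{value} $x$ to him and a \emph{profitability} $y$ to her. These are independent and have finite variances. Their densities are positive on open intervals $\X$ and $\Y\subseteq(0,\infty)$, and zero elsewhere. Write $F$ and $f$ for the cdf and density of $x$, and normalize $\E x=0$.

A buyer who expects the value to be $a$ demands $p(a)$, which may be a purchase probability or a quantity. The function $p:\X\to\R$ is twice continuously differentiable, and $p'$ is positive and bounded. When $p$ is affine, Theorems \ref{th:2} and \ref{th:3} do not use the sign of $y$, and I then allow $\Y$ to be any open interval.

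\hd{Hidden Motives.} The seller commits to a \emph{signal}, that is, to any random message $s$ jointly distributed with $(x,y)$. The buyer observes only $s$. With $A=\E[x|s]$ and $B=\E[y|s]$, the seller earns
$$\E[y\,p(A)]=\E[B\,p(A)].$$

\hd{Transparency.} Under transparency the buyer also observes $y$. The seller then maximizes expected demand separately for each $y$. Let $A^T$ be the buyer's posterior mean under any policy that is optimal in this regime. By Jensen's inequality, $A^T=x$ if $p$ is strictly convex, and $A^T=0$ if $p$ is strictly concave.

\hd{Informativeness.} Write $Z\succeq Z'$ if $Z$ is a mean-preserving spread of $Z'$. For posterior means, this says that $Z$ is better for the buyer in every decision problem that depends on the expected value. Following Onuchic (2025), I call it the Blackwell order.

\section{Optimal Advice}\label{sec:opt}

The seller's problem belongs to a larger class. A sender chooses a signal about a state $\omega\in\R^N$ to maximize $\E V(m)$, where $m=\E[\omega|s]$. Call the problem \emph{regular} if
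\begin{enumerate}
\item[(i)] $\omega$ has finite variance, and a density that is positive on an open convex set $\Omega$ and zero elsewhere;
\item[(ii)] $V$ is twice continuously differentiable on $\Omega$ and grows at most quadratically, $\nabla V$ is one-to-one, and $\nabla^2V$ is everywhere invertible.
\end{enumerate}
The number $k$ of positive eigenvalues of $\nabla^2V$ is then constant. I assume $k\geq1$, since otherwise the sender reveals nothing.

\begin{theorem}\label{th:1}
In a regular problem, an optimal signal exists, and all optimal signals induce the same posterior mean, which is a function $m(\omega)$ of the state. Almost every posterior is concentrated on an affine subspace of dimension $N-k$. At almost every state $m$ is differentiable,\footnote{The derivative is taken along a set of full measure, as $m$ is defined only up to null sets.} and its Jacobian $Dm$ has exactly $k$ nonzero eigenvalues $\lambda_1,\dots,\lambda_k$. These are positive and, almost surely,
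\begin{equation}\label{eq:main}
\E\Big[\sum_{i=1}^k\frac1{\lambda_i}\,\Big|\,m\Big]\leq k,\qquad\text{and therefore}\qquad\E[\tr Dm\,|\,m]\geq k.
\end{equation}
\end{theorem}

The sender may compress the state heavily at some points of a pool. According to (\ref{eq:main}), she cannot do so on average within any pool. The reason is that the optimum is supported by a convex function that lies above $V$ and touches it at each posterior mean. It must curve at least as much as $V$ does there, and convexity carries this curvature to the states in the pool. Its curvature at a state, in turn, measures how fast the message changes. All proofs are in the Appendix.

\begin{corollary}[to Theorem \ref{th:1}]\label{cor:1}
In a regular problem, let $\omega\sim N(0,\Sigma)$ and suppose that $|\nabla V(z)|\to\infty$ as $|z|\to\infty$. Then $\E[m^\top\Sigma^{-1}m]\geq k$.
\end{corollary}

The left side adds up the shares of variance explained in $N$ uncorrelated coordinates. It equals $k$ when $V$ is quadratic (Tamura, 2018). By this measure, no objective with $k$ convex directions leads the sender to reveal less than a quadratic one.

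The seller has $\omega=(x,y)$ and $V(a,b)=b\,p(a)$. The gradient $(bp'(a),p(a))$ is one-to-one, and the Hessian has determinant $-p'(a)^2$. So her problem is regular with $k=1$, whatever the shape of demand.

\begin{theorem}\label{th:2}
For every demand function, the buyer's posterior mean under hidden motives is a uniquely determined score $A(x,y)$ that is nondecreasing in both arguments. Its distribution has no atoms, and almost every pool lies on a line. On the event $p''(A)\geq0$, its derivative $A_x$ with respect to the value satisfies
\begin{equation}\label{eq:half}
\E[1/A_x\,|\,A]\leq2,\qquad\text{and therefore}\qquad\E[A_x\,|\,A]\geq1/2.
\end{equation}
\end{theorem}

To see informally where the constant comes from, take $p(a)=a$ and suppose that everything is smooth. Let $b(a)$ be the average profitability behind score $a$. The first-order condition places the states with this score on the line $x=a+(b(a)-y)/b'(a)$. Differentiating in $a$ at a fixed $y$,
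$$\frac1{A_x}=2-\frac{b''(a)}{b'(a)}\,(x-a).$$
One unit arises because the pool's center moves toward higher values, and another because it moves toward higher profits. The last term averages to zero, since the buyer's belief is correct on average. The distribution of profits shapes $b(\cdot)$, but it drops out of the average. The proof does not assume smoothness, and it allows the score to jump.

\section{The Value of Transparency}\label{sec:tr}

Convex demand is the case most favorable to transparency, since full disclosure is then optimal. Let $G$ be the cdf of $A$ under hidden motives, and define
$$L(\xi)=\E[x\,\one\{x>\xi\}],\qquad\tau=L/f.$$
The function $\tau\geq0$ is the Stein kernel of $x$, and $\E\tau(x)=\Var(x)$.

\begin{theorem}\label{th:3}
Let $p$ be convex. The following hold for every distribution of profitability.
\begin{enumerate}
\item If $f$ is log-concave, then for all $0<u<v<1$,
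\begin{equation}\label{eq:disp}
G^{-1}(v)-G^{-1}(u)\geq\tfrac12\big(F^{-1}(v)-F^{-1}(u)\big).
\end{equation}
In particular, $A\succeq x/2$.
\item If $x$ is normal, then $A\succeq x/\sqrt2$.
\item For any $f$, $\Var(A)\geq\frac12\big(\E\sqrt{\tau(x)}\big)^2$.
\end{enumerate}
The factors $1/2$ and $1/\sqrt2$ in parts 1 and 2 cannot be increased.
\end{theorem}

In part 2, $x/\sqrt2$ is distributed as the posterior mean of a buyer who observes the value plus normal noise of equal variance. Every buyer, whatever his outside option, weakly prefers the conflicted seller to that signal. Part 3 guarantees a share $3\pi^2/64\approx0.46$ of the variance if the value is uniform, and $\pi/8\approx0.39$ if it is exponential. With affine demand, these are also shares of the buyer's first-best gain from advice, which is proportional to $\Var(A)$.

\subsection{Arbitrary Demand}

The proof of (\ref{eq:disp}) is local. For any demand function, it applies to every pair $u<v$ such that $p$ is convex on $[G^{-1}(u),G^{-1}(v)]$. A global comparison requires a different argument, since both regimes may now conceal, and in different places. I measure information by $\E|A|$. This is twice the gain from advice to a buyer who would be indifferent without it.

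\begin{theorem}\label{th:4}
Let $f$ be log-concave. For every demand function and every distribution of profitability,
$$\E|A|\geq\tfrac1{80}\,\E|A^T|.$$
\end{theorem}

The point is that the constant is universal; I have not tried to optimize it. If a transparent seller induces two beliefs, demand lies below its chord between them. Pooling across that range brings no extra sales, so a seller with hidden motives will do it only in order to steer. But steering requires her to tie high profits to high values, and this is itself informative.

\begin{proposition}\label{pr:1}
Suppose that $\X$ has finite length $D$, that $\inf p'>0$, and that the density of $\log y$ is at most $\varepsilon$. Then
$$\E|x-A|\leq2D\sqrt{\varepsilon\,\sup p'/\inf p'}.$$
\end{proposition}

When profits span many orders of magnitude, the seller reports most objects almost truthfully and spends the resulting credibility on a few very profitable ones. Take $p$ strictly concave and $\log y$ uniform on $(0,1/\varepsilon)$. As $\varepsilon\to0$, hidden motives yield full disclosure in the limit, while transparency yields none. So Theorem \ref{th:4} has no converse.

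\subsection{An Example}\label{sec:ex}

Let $p$ be affine, and let $\tilde y=y-\E y$ have the same distribution as $x$. The seller maximizes $\E[A\tilde B]$, where $\tilde B=B-\E y$, and
$$\E[A\tilde B]\leq\tfrac14\E(A+\tilde B)^2\leq\tfrac14\E(x+\tilde y)^2.$$
Announcing $x+\tilde y$ attains the bound, so $A=(x+\tilde y)/2$. This solution is known; see Dworczak and Kolotilin (2024).

If $x$ is normal, $A$ is distributed as $x/\sqrt2$, and part 2 of Theorem \ref{th:3} holds with equality. If $x+1$ is standard exponential, then $\P(A+1>t)=(1+2t)e^{-2t}$. The upper tail of $\theta x$ is of order $e^{-t/\theta}$, so $A\succeq\theta x$ fails for every $\theta>1/2$. This proves the last sentence of Theorem \ref{th:3}.

\section{Many Products}\label{sec:many}

Now let $x$ and $y$ list the values and profitabilities of $n$ products. They are independent, $x\sim N(0,\Sigma)$, and $y$ has finite variance and a density that is positive exactly on an open convex set $\Y\subseteq(0,\infty)^n$. Demand $p:\R^n\to\R^n$ is a twice continuously differentiable bijection, with $p$ and $p^{-1}$ Lipschitz. The seller earns $\E[y\cdot p(A)]$.

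\begin{proposition}\label{pr:2}
If each component of $p$ is convex, then $\E[A^\top\Sigma^{-1}A]\geq n/2$ for every distribution of profitability.
\end{proposition}

Full disclosure would give $n$. Steering across products, with any correlation among their profitabilities, therefore still leaves the buyer half of the variance on average. When $p(a)=a$ and $y-\E y$ is distributed as $x$, the argument of Section \ref{sec:ex} gives equality; as before, the sign of $y$ is irrelevant for affine demand.

\section{Discussion}

\noindent\textbf{Regulation.} A regulator who knows that demand is convex and values are log-concave can bound the benefit of a transparency mandate without any data on commissions. One who does not know the shape of demand faces unequal risks. Omitting the mandate preserves a fixed share of the belief movement it would have produced, while imposing it may remove nearly full disclosure.

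\hd{Insider Trading.} In Kyle's (1985) normal model, the price reveals exactly half of the variance of the asset's value. In the variant of Rochet and Vila (1994), the insider also observes the noise trades. Its equilibrium price is the optimal score for linear demand, with noise trades in the role of $y$ (Kramkov and Xu, 2022). Theorem \ref{th:3} shows that, in this variant and for a normal asset value, one half is the minimum over all noise distributions allowed in Section 2.

\hd{Limits.} Theorem \ref{th:1} allows any correlation between value and profitability, but the comparisons in Section \ref{sec:tr} assume independence. For arbitrary demand I bound the mean absolute movement of beliefs, which is weaker than a Blackwell comparison. The best constant in Theorem \ref{th:4} remains open, as does the extension of Theorem \ref{th:1} to singular Hessians.

\section*{References}
{\small
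\noindent Curello, G. and L. Sinander. (2022) ``The Comparative Statics of Persuasion.'' arXiv:2204.07474.

\rf Duchamp, T. and W. Stuetzle. (1996) ``Extremal Properties of Principal Curves in the Plane.'' \emph{Annals of Statistics}, \textbf{24}: 1511--1520.

\rf Dworczak, P. and A. Kolotilin. (2024) ``The Persuasion Duality.'' \emph{Theoretical Economics}, \textbf{19}: 1701--1755.

\rf Kleiner, A., B. Moldovanu, and P. Strack. (2021) ``Extreme Points and Majorization: Economic Applications.'' \emph{Econometrica}, \textbf{89}: 1557--1593.

\rf Kleiner, A., B. Moldovanu, P. Strack, and M. Whitmeyer. (2024) ``The Extreme Points of Fusions.'' arXiv:2409.10779.

\rf Kramkov, D. and M. S\^{i}rbu. (2023) ``Backward Martingale Transport Maps and Equilibrium with Insider.'' arXiv:2304.08290.

\rf Kramkov, D. and Y. Xu. (2022) ``An Optimal Transport Problem with Backward Martingale Constraints Motivated by Insider Trading.'' \emph{Annals of Applied Probability}, \textbf{32}: 294--326.

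\rf Kyle, A. (1985) ``Continuous Auctions and Insider Trading.'' \emph{Econometrica}, \textbf{53}: 1315--1335.

\rf Lov\'asz, L. and S. Vempala. (2007) ``The Geometry of Logconcave Functions and Sampling Algorithms.'' \emph{Random Structures and Algorithms}, \textbf{30}: 307--358.

\rf Malamud, S. and A. Schrimpf. (2021) ``Persuasion by Dimension Reduction.'' arXiv:2110.08884.

\rf Nourdin, I. and F. Viens. (2009) ``Density Formula and Concentration Inequalities with Malliavin Calculus.'' \emph{Electronic Journal of Probability}, \textbf{14}: 2287--2309.

\rf Onuchic, P. (2025) ``Advisors with Hidden Motives.'' \emph{Games and Economic Behavior}, \textbf{153}: 431--450. First version 2021, arXiv:2103.07446.

\rf Rayo, L. and I. Segal. (2010) ``Optimal Information Disclosure.'' \emph{Journal of Political Economy}, \textbf{118}: 949--987.

\rf Richter, H. (1957) ``Parameterfreie Absch\"atzung und Realisierung von Erwartungswerten.'' \emph{Bl\"atter der DGVFM}, \textbf{3}: 147--162.

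\rf Rochet, J.-C. and J.-L. Vila. (1994) ``Insider Trading without Normality.'' \emph{Review of Economic Studies}, \textbf{61}: 131--152.

\rf Shaked, M. and J. G. Shanthikumar. (2007) \emph{Stochastic Orders}. Springer.

\rf Stein, C. (1981) ``Estimation of the Mean of a Multivariate Normal Distribution.'' \emph{Annals of Statistics}, \textbf{9}: 1135--1151.

\rf Tamura, W. (2018) ``Bayesian Persuasion with Quadratic Preferences.'' \emph{working paper}.

\rf Villani, C. (2009) \emph{Optimal Transport: Old and New}. Springer.

\rf Wang, X. (2026) ``Convex Order and Moment Persuasion.'' arXiv:2609.13696.
\par}

\section*{Appendix}

I use four classical facts.
\begin{enumerate}
\item[(F1)] If $\phi$ is convex and finite on an open convex set, then at almost every $\omega$ there is a symmetric positive semidefinite matrix $M(\omega)$ such that
$$\phi(\omega+v)=\phi(\omega)+\nabla\phi(\omega)\cdot v+\tfrac12v^\top M(\omega)v+o(|v|^2),$$
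and every subgradient at $\omega+v$ equals $\nabla\phi(\omega)+M(\omega)v+o(|v|)$ (Alexandrov's theorem; Villani, 2009, Theorem 14.25).
\item[(F2)] If a probability measure is concentrated on a set $S$, the mean of an integrable function $S\to\R^d$ is a finite convex combination of its values on $S$ (Richter, 1957).
\item[(F3)] A log-concave distribution on $\R$ puts mass at least $1/e$ on each side of its mean (Gr\"unbaum's inequality; Lov\'asz and Vempala, 2007).
\item[(F4)] For variables with equal means and cdfs $G$ and $G_0$, the first is a mean-preserving spread of the second if and only if $\int_u^1G^{-1}\geq\int_u^1G_0^{-1}$ for all $u$ (Shaked and Shanthikumar, 2007, Section 3.A).
\end{enumerate}

\subsection*{Proof of Theorem \ref{th:1}}

Identify a signal with the joint law of $(\omega,m)$, which is restricted only by the prior and by $\E[\omega|m]=m$. Since $\Omega$ is open and convex, $m\in\Omega$ almost surely. By Jensen's inequality, $|m|^2$ is uniformly integrable across signals. So the set of signals is weakly compact, $\E V(m)$ is continuous on it, and an optimal signal exists. Fix one. Let $\nu$ be the law of $m$ and $\Gamma$ its support in $\Omega$, and define
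$$\ell_z(\omega)=V(z)+\nabla V(z)\cdot(\omega-z),\qquad\phi=\sup_{z\in\Gamma}\ell_z.$$

\begin{lemma}\label{lem:1}
The convex function $\phi$ is finite on $\Omega$, and $\phi(\omega)=\ell_m(\omega)$ almost surely. Moreover $\phi\geq V$ on $\Omega$, with equality on $\Gamma$.
\end{lemma}
\begin{proof}
Let $m'$ have law $\nu$ and be independent of $(\omega,m)$. Take a measurable $r(\omega,m,m')\in[0,1]$ that vanishes outside a compact subset of $\Omega^3$. Let the sender announce $m'$ in place of $m$ with probability $\varepsilon r$, and put
$$w(z)=\E[r|m'=z]-\E[r|m=z],\qquad S(z)=\E[r\omega|m'=z]-\E[r\omega|m=z].$$
Both functions are bounded and vanish outside a compact subset of $\Omega$. The new payoff is
$$\int(1+\varepsilon w)\,V\Big(\frac{z+\varepsilon S}{1+\varepsilon w}\Big)\,d\nu(z),$$
and its derivative at $\varepsilon=0$ is $\E[r(\ell_{m'}(\omega)-\ell_m(\omega))]$. This is nonpositive for every $r$, so $\ell_{m'}(\omega)\leq\ell_m(\omega)$ almost surely. By continuity in $m'$, $\phi(\omega)=\ell_m(\omega)$ almost surely. Thus $\phi$ is finite almost everywhere, and hence finite and continuous on $\Omega$.

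If the sender instead reveals $\omega$, through a separate message, with probability $\varepsilon r$, the derivative is $\E[r(V(\omega)-\ell_m(\omega))]$. So $V\leq\phi$ almost everywhere, and hence everywhere. Finally, $\phi(m)\leq\E[\phi(\omega)|m]=V(m)$ almost surely, and the equality $\phi=V$ extends to $\Gamma$ by continuity.
\end{proof}

By the lemma, $\nabla V(z)$ is a subgradient of $\phi$ at each $z\in\Gamma$. Therefore
\begin{equation}\label{eq:mono}
(\nabla V(z)-\nabla V(z'))\cdot(z-z')\geq0\qquad\text{for all }z,z'\in\Gamma.
\end{equation}
Let $\Omega_0$ be the set of states at which (F1) holds and $\phi(\omega)=\ell_z(\omega)$ for some $z\in\Gamma$. It has full measure. At such a state $\nabla V(z)=\nabla\phi(\omega)$, so
$$m=m(\omega):=(\nabla V)^{-1}(\nabla\phi(\omega))\quad\text{almost surely}.$$
Every optimal signal thus has a deterministic posterior mean. A public coin toss between two optimal signals is also optimal, so their posterior means coincide.

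The map $(\nabla V)^{-1}$ is continuously differentiable on the open set $\nabla V(\Omega)$. By (F1), $m$ is differentiable along $\Omega_0$, with
$$Dm=H^{-1}M,\qquad\text{where }H=\nabla^2V(m(\omega)).$$
Applying (\ref{eq:mono}) to the images of nearby states gives $(Mv)^\top H^{-1}(Mv)\geq0$ for all $v$. So $H^{-1}$ is positive semidefinite on the range of $M$, which forces $\operatorname{rank}M\leq k$. The eigenvalues of $Dm$ are those of $M^{1/2}H^{-1}M^{1/2}$. They are nonnegative, and at most $k$ are positive. Let $\chi(\omega)\in(0,\infty]$ be the sum of the reciprocals of the $k$ largest.

\begin{lemma}\label{lem:2}
Suppose finitely many states $\omega_i\in\Omega_0$ have $m(\omega_i)=z$, and $z=\sum_i\theta_i\omega_i$ for positive weights that sum to one. Then $\sum_i\theta_i\chi(\omega_i)\leq k$.
\end{lemma}
\begin{proof}
Write $M_i=M(\omega_i)$ and $H=\nabla^2V(z)$. Take any vectors $v_i$ and put $v=\sum_i\theta_iv_i$. For small $\delta$, Lemma \ref{lem:1} gives
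$$\sum_i\theta_i\,\phi(\omega_i+\delta v_i)\geq\phi(z+\delta v)\geq V(z+\delta v).$$
To first order in $\delta$, both outer expressions equal $\ell_z(z+\delta v)$. Comparing second-order terms,
\begin{equation}\label{eq:second}
\sum_i\theta_i\,v_i^\top M_iv_i\geq v^\top Hv.
\end{equation}
Hence $H$ is negative semidefinite on the sum of the kernels of the $M_i$, so this sum has dimension at most $N-k$. Each kernel has dimension at least $N-k$. The kernels therefore coincide, and $M_i=RC_iR^\top$ for one $N\times k$ matrix $R$ of rank $k$ and positive definite matrices $C_i$.

The matrix $K=R^\top H^{-1}R$ is positive semidefinite, and I claim it is invertible. Suppose $Ku=0$ and set $v_0=H^{-1}Ru$. Then $M_iv_0=0$ for all $i$, and $v_0^\top Hv_0=0$. By (\ref{eq:second}) with equal $v_i$, the matrix $\sum_i\theta_iM_i-H$ is positive semidefinite. Its quadratic form vanishes at $v_0$, so it annihilates $v_0$. Thus $Ru=Hv_0=0$, and $u=0$.

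The nonzero eigenvalues of $H^{-1}M_i$ are those of $C_iK$, so $\chi(\omega_i)=\tr(K^{-1}C_i^{-1})$. Put $W=\sum_i\theta_iC_i^{-1}$. Choosing $v_i=H^{-1}RK^{-1}C_i^{-1}u$ in (\ref{eq:second}) gives $u^\top Wu\geq u^\top WK^{-1}Wu$ for every $u$. In the semidefinite order, $W^{-1}\geq K^{-1}$, so $W\leq K$. Hence $\sum_i\theta_i\chi(\omega_i)=\tr(K^{-1}W)\leq k$.
\end{proof}

For $\nu$-almost every $z$, the conditional law of $\omega$ given $m=z$ has mean $z$ and is concentrated on $\{\omega\in\Omega_0:m(\omega)=z\}$. Apply (F2) to the function $(\omega,\min\{\chi(\omega),j\})$. By Lemma \ref{lem:2}, $\E[\min\{\chi,j\}|m=z]\leq k$. Letting $j\to\infty$ gives $\E[\chi|m]\leq k$. In particular $\chi$ is almost surely finite, so $Dm$ has exactly $k$ positive eigenvalues and $M$ has rank $k$. Since $\tr Dm\geq k^2/\chi$, Jensen's inequality completes (\ref{eq:main}).

Finally, if $m(\omega')=m(\omega)$, then $\phi$ is affine between $\omega$ and $\omega'$. So $\omega'-\omega$ lies in the kernel of $M(\omega)$, which almost surely has dimension $N-k$.\qed

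\subsection*{Proof of Theorem \ref{th:2}}

Consider a relaxed problem. The seller chooses a random variable $A$, jointly distributed with $(x,y)$, to maximize $\E[y\,p(A)]$ subject to
\begin{equation}\label{eq:relax}
\E A=0\qquad\text{and}\qquad\Delta(t):=\E[(x-A)\one\{A>t\}]\geq0\quad\text{for all }t.
\end{equation}
Every posterior mean is feasible. The constraints say that $\E[(x-A)\psi(A)]\geq0$ for all bounded nondecreasing $\psi$, and it suffices to check continuous $\psi$. Taking $\psi$ to be the derivative of a convex Lipschitz function shows that $x\succeq A$. So $A\in\X$ almost surely, $A^2$ is uniformly integrable over the feasible set, and a solution exists by weak compactness. Fix a solution, with cdf $G$.

Exchanging the values of $A$ at two outcomes $(x,y,a)$ and $(x',y',a')$ with $y<y'$ and $a>a'$ preserves the laws of $(x,y)$ and of $A$. Per unit of mass exchanged, it raises the payoff by $(y'-y)(p(a)-p(a'))>0$ and changes $\Delta(t)$ by $(x'-x)\one\{a'\leq t<a\}$.

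\hd{Step 1: the solution is monotone.} The support of $(x,y,A)$ contains no such pair with $x<x'$, since an exchange between small neighborhoods of the two points would be feasible. Let $\alpha(x,y)$ be the supremum of $a'$ over support points $(x',y',a')$ with $x'<x$ and $y'<y$. Then $\alpha$ is nondecreasing, and each support point satisfies $\alpha(x,y)\leq a\leq\alpha(x+\delta,y+\delta)$ for all small $\delta>0$. Along each diagonal line $\alpha$ has countably many jumps, so $A=\alpha(x,y)$ almost surely.

\hd{Step 2: the solution satisfies $\E[x|A]=A$.} Let $U$ be uniform with $A=G^{-1}(U)$, using independent randomization at atoms of $A$. The function $\tilde\Delta(u)=\E[(x-A)\one\{U>u\}]$ is continuous and vanishes at $0$ and $1$. It satisfies $\tilde\Delta(G(t))=\Delta(t)$, and it is affine on the interval of ranks belonging to any atom. So $\tilde\Delta\geq0$, and it suffices to show that $\tilde\Delta\equiv0$.

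Suppose instead that $\tilde\Delta$ is positive on $(u_1,u_2)$ and zero at both ends. Neither end is interior to the ranks of an atom. Hence $S=\{u_1<U<u_2\}$ is, up to a null set, the event that $A$ lies in some interval. As $\tilde\Delta$ is not affine on $[u_1,u_2]$, $A$ is not constant on $S$. Fix $t$ with $u_1<G(t)<u_2$.

I claim that $S\cap\{A>t\}=S\cap\{y>\bar y\}$ almost surely, for some $\bar y$. Otherwise there is a $\bar y$ for which both $S\cap\{A>t,\,y<\bar y\}$ and $S\cap\{A\leq t,\,y>\bar y\}$ have positive probability. They still do after we restrict $x$ to a bounded set and $U$ to a compact interval $I\subset(u_1,u_2)$. An exchange between these two events affects $\Delta(t')$ only if $G(t')\in I$, and there $\Delta(t')\geq\min_I\tilde\Delta>0$. A small exchange is then feasible and profitable, which proves the claim.

By Step 1, the section of $S$ at $y$ is an interval of values whose endpoints are nonincreasing in $y$. By independence, $\E[x|S,y]$ is nonincreasing in $y$. Using the claim and $\tilde\Delta(u_1)=\tilde\Delta(u_2)=0$,
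$$\E[x|S,A>t]\leq\E[x|S]=\E[A|S]<\E[A|S,A>t].$$
So $\tilde\Delta(G(t))<\tilde\Delta(u_2)=0$, a contradiction.

\hd{Step 3: conclusion.} Announcing $A$ is therefore an optimal signal. By Theorem \ref{th:1}, every optimal signal has $m=(A,\E[y|A])$, and pools lie on lines. Lines are null sets, so $A$ has no atoms. The matrix $M=\nabla^2V(m)\,Dm$ is symmetric and positive semidefinite, which gives
$$p'(A)\,(A_x-B_y)=B\,p''(A)\,A_y\qquad\text{and}\qquad p'(A)A_y\geq0.$$
Where $p''(A)\geq0$, it follows that $2A_x\geq A_x+B_y=\lambda_1$. Now (\ref{eq:main}) yields (\ref{eq:half}).\qed

\vskip.3cm
For later use, put $Q=B\,p'(A)$. Lemma \ref{lem:1} says that
\begin{equation}\label{eq:price}
(Q,p(A))\in\partial\phi(x,y),\qquad\phi(x,y)=y\,p(A)+Q\,(x-A)\geq y\,p(x)
\end{equation}
almost everywhere. These relations can be extended to every state. Take the limit along states at which they hold and which approach from strictly above in both coordinates. Then $A$ converges in $\X$ by monotonicity, and $Q$ converges along a subsequence because subgradients are locally bounded. From now on $A$ and $Q$ denote these versions, and $A$ is still nondecreasing.

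Call an event \emph{public} if it is determined by $m$. Suppose a public event $S$ has, up to null sets, the form $\{x>\xi(y)\}$. Then independence gives
\begin{equation}\label{eq:row}
\E[A\one_S]=\E[x\one_S]=\E L(\xi(y)).
\end{equation}
The function $L$ is nonnegative, increasing on $\X\cap(-\infty,0]$ and decreasing on $\X\cap[0,\infty)$. Let $\xi_t(y)$ be the threshold of the event $\{A>t\}$. It may be an endpoint of $\X$, where I set $f=L=0$.

\subsection*{Proof of Theorem \ref{th:3}}

Fix $y$. On $\X$, the image of Lebesgue measure under $t\mapsto\xi_t(y)$ is the Stieltjes measure of $A(\cdot,y)$, which dominates $A_x\,dx$. Also $A(\xi_t(y),y)=t$ whenever $\xi_t(y)$ is a continuity point. Hence, for nonnegative Borel functions $\psi$ and $w$, with $w=0$ outside $\X$,
\begin{equation}\label{eq:area}
\int_\X\psi(A(x,y))\,w(x)\,A_x(x,y)\,dx\leq\int\psi(t)\,w(\xi_t(y))\,dt.
\end{equation}
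Take $w=f$, average over $y$ and use (\ref{eq:half}). This shows that, as measures on $\{t:p''(t)\geq0\}$,
\begin{equation}\label{eq:dens}
dG(t)\leq2\,\E f(\xi_t(y))\,dt.
\end{equation}

\hd{Part 1.} Let $J=f\circ F^{-1}$, with $J(0)=J(1)=0$. It is concave, because its slope $(f'/f)\circ F^{-1}$ is nonincreasing. Since $G(t)=\E F(\xi_t(y))$, Jensen's inequality gives $\E f(\xi_t(y))\leq J(G(t))$. As $G$ is continuous,
$$F^{-1}(v)-F^{-1}(u)=\int_u^v\frac{ds}{J(s)}=\int_{G^{-1}(u)}^{G^{-1}(v)}\frac{dG(t)}{J(G(t))}\leq2\big(G^{-1}(v)-G^{-1}(u)\big).$$
This is (\ref{eq:disp}), and it uses convexity only between the two quantiles. Thus $G^{-1}-F^{-1}/2$ is nondecreasing with integral zero, and (F4) gives $A\succeq x/2$.

\hd{Part 2.} Rescale so that $x$ is standard normal, in which case $f=L$. Put $I(u)=\int_u^1G^{-1}$, which is positive on $(0,1)$. By (\ref{eq:row}) and (\ref{eq:dens}), $dG(t)\leq2I(G(t))\,dt$. As in part 1,
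$$G^{-1}(v)-G^{-1}(u)\geq\int_u^v\frac{ds}{2I(s)}.$$
For $x/\sqrt2$, the corresponding functions $G_0^{-1}=F^{-1}/\sqrt2$ and $I_0=J/\sqrt2$ satisfy this with equality. Suppose that $I<I_0$ on a maximal open interval. There $G^{-1}-G_0^{-1}$ is increasing, so $I-I_0$ is concave. It vanishes at both ends, so it is nonnegative, a contradiction. Hence $I\geq I_0$, and (F4) applies.

\hd{Part 3.} By (\ref{eq:row}), and by (\ref{eq:area}) with $w=L$ and $\psi=1$,
$$\Var(A)=\int\E[A\one\{A>t\}]\,dt=\int\E L(\xi_t(y))\,dt\geq\E[\tau(x)A_x].$$
The Cauchy--Schwarz inequality and (\ref{eq:half}) then give
$$\big(\E\sqrt{\tau(x)}\big)^2\leq\E[\tau(x)A_x]\;\E[1/A_x]\leq2\Var(A).$$
Sharpness was shown in Section \ref{sec:ex}.\qed

\subsection*{Proof of Theorem \ref{th:4}}

Put $\rho=\E|A|/2$ and $\rho_T=\E|A^T|/2$, and assume $\rho_T>0$. Since $\E A=0$, we have $\E[A\one_S]\leq\rho$ for every event $S$.

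\hd{Step 1: a range on which demand lies below its chord.} Let $a_2$ be the smallest point of the support of $A^T$ in $[\rho_T/2,\infty)$. Let $\pi=\P(A^T\geq a_2)$ and $\bar a=\E[x|A^T\geq a_2]\geq a_2$. Then $\pi\bar a\geq\rho_T/2$. The top $\pi$-fraction of $F$ has mean at least $\bar a$ and is log-concave, so $\P(x\geq\bar a)\geq\pi/e$ by (F3). Hence
$$L(a_2)\geq L(\bar a)\geq\bar a\,\P(x\geq\bar a)\geq\Lambda:=\rho_T/(2e).$$
Symmetrically, there is a support point $a_1\leq-\rho_T/2$ with $L(a_1)\geq\Lambda$. Both points lie in $\X$, and $L\geq\Lambda$ on $[a_1,a_2]$.

By independence, $A^T$ maximizes expected demand among all signals about $x$. So $p$ lies below its chord on $[a_1,a_2]$. Otherwise, merging small masses of messages near $a_1$ and $a_2$, to obtain a mean at which $p$ exceeds the chord, would raise expected demand. A positive affine transformation of $p$ does not affect optimal signals, so we may assume
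$$p(a_1)=a_1,\qquad p(a_2)=a_2,\qquad p(a)\leq a\ \text{ on }[a_1,a_2].$$
By (\ref{eq:row}), every public event $\{x>\xi(y)\}$ satisfies
\begin{equation}\label{eq:cross}
\P\big(\xi(y)\in[a_1,a_2]\big)\leq\rho/\Lambda.
\end{equation}

Set $\beta=\rho_T/10$, so that $|a_1|$ and $a_2$ are at least $5\beta$. Call a profitability $y$ \emph{high} if $A(a_2,y)>\beta$, \emph{low} if $A(a_1,y)<-\beta$, and \emph{middle} if it is neither. I bound the probability of each class.

\hd{Step 2: high and low profitabilities.} A high $y$ has $\xi_\beta(y)\leq a_2$. Those with $\xi_\beta(y)\geq a_1$ have probability at most $\rho/\Lambda$, by (\ref{eq:cross}). The others satisfy $\P(A>\beta|y)\geq\P(x>0)\geq1/e$. Since $\P(A>\beta)\leq\rho/\beta$, they have probability at most $e\rho/\beta$. The same argument, with $\xi_{-\beta}$, applies to low profitabilities. Each of the two classes thus has probability at most $\rho/\Lambda+e\rho/\beta$.

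\hd{Step 3: middle profitabilities.} These form an interval. Take $y_1<y_2$ in it, and note that $|A|\leq\beta$ on $[a_1,a_2]\times[y_1,y_2]$.

Let $y\in[y_1,y_2]$. Write $(A,Q)$ for the values at $(a_2,y)$, and $A''=A(a_2,y_2)$. By (\ref{eq:price}),
$$yA+Q(a_2-A)\geq\phi(a_2,y)\geq\phi(a_2,y_2)-p(A'')(y_2-y)\geq y_2a_2-A''(y_2-y).$$
Rearranging, $(Q-y)(a_2-A)\geq(y_2-y)(a_2-A'')$. Since $(a_2-\beta)/(a_2+\beta)\geq2/3$,
\begin{equation}\label{eq:right}
Q(a_2,y)\geq y_2-\tfrac13(y_2-y).
\end{equation}

Next let $y_1\leq y'\leq y\leq y_2$. Write $(A,Q)$ and $(A',Q')$ for the values at $(a_1,y)$ and $(a_1,y')$. By (\ref{eq:price}), $\phi(a_1,y')\geq y'a_1$ and $p(A')\geq a_1+(Q'/y')(A'-a_1)$. Therefore
$$yA-Q(A-a_1)\geq\phi(a_1,y)\geq\phi(a_1,y')+p(A')(y-y')\geq ya_1+\frac{Q'}{y'}(A'-a_1)(y-y').$$
Rearranging, and using $(A'-a_1)/(A-a_1)\geq2/3$,
\begin{equation}\label{eq:left}
Q(a_1,y')\geq\tfrac35y'\quad\Longrightarrow\quad Q(a_1,y)\leq y-\tfrac25(y-y').
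\end{equation}

Say that $y$ \emph{crosses} $\kappa$ if $Q(a_1,y)\leq\kappa<Q(a_2,y)$. The event $\{Q>\kappa\}$ is public, and $Q$ is nondecreasing in $x$ because $\phi$ is convex. By (\ref{eq:cross}), the profitabilities that cross a given $\kappa$ have probability at most $\rho/\Lambda$.

For $y'\in[y_1,y_2)$ put $\kappa(y')=y_2-\frac25(y_2-y')$. By (\ref{eq:right}), $Q(a_2,y)>\kappa(y')$ for all $y\in[y',y_2]$. There are now two cases. Every $y\in[y_1,y_2]$ with $Q(a_1,y)<\frac35y$ crosses $\kappa(y_1)$. If instead $Q(a_1,y')\geq\frac35y'$, then by (\ref{eq:left}) all of $[y',y_2]$ crosses $\kappa(y')$. Letting $y'$ decrease to the infimum of such points, we find that $[y_1,y_2]$ has probability at most $2\rho/\Lambda$. The same bound follows for the whole middle class.

\vskip.3cm\noindent Adding up the three classes,
$$1\leq\frac{4\rho}{\Lambda}+\frac{2e\rho}{\beta}=28e\,\frac{\rho}{\rho_T}\leq80\,\frac{\rho}{\rho_T}.\eqno\qedsymbol$$

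\subsection*{Proof of Proposition \ref{pr:1}}

Fix $x$ and let $u(y)=\phi(x,y)/y$. By (\ref{eq:price}), almost everywhere,
$$y^2u'(y)=y\phi_y-\phi=Q\,(A-x).$$
The middle expression is nondecreasing in $y$, by convexity. So $u$ increases on an upper interval of $\Y$ and is nonincreasing elsewhere. On that interval $p(x)\leq u\leq\phi_y\leq\sup p$, so $\int(u')^+dy\leq D\sup p'$. The density of $y$ is at most $\varepsilon/y$, and therefore
$$\E\big[Q(A-x)^+/y\big]\leq\varepsilon D\sup p'.$$
Since $\E[y|m]=B$, we also have $\E[y(A-x)^+/Q]\leq D\,\E[1/p'(A)]\leq D/\inf p'$. The Cauchy--Schwarz inequality and $\E|x-A|=2\E(A-x)^+$ give the result.\qed

\subsection*{Proof of Corollary \ref{cor:1} and Proposition \ref{pr:2}}

The next lemma shows that jumps and other singular parts of $m$ can only add to its divergence.

\begin{lemma}\label{lem:3}
In a regular problem, suppose $|\nabla V(z)|\to\infty$ as $|z|\to\infty$. Let $\Pi$ be a matrix such that $\Pi(z-z')\cdot(\nabla V(z)-\nabla V(z'))\geq0$ for all $z,z'\in\Gamma$. Then $m$ is locally bounded, $\tr(\Pi Dm)\geq0$ almost everywhere, and every smooth $\zeta\geq0$ with compact support in $\Omega$ satisfies
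$$-\int\Pi m\cdot\nabla\zeta\geq\int\tr(\Pi Dm)\,\zeta.$$
\end{lemma}
\begin{proof}
Take distinct points $z_1,z_2,\dots$ dense in $\Gamma$, and let $\phi_j=\max_{i\leq j}\ell_{z_i}$. Put $m_j=z_i$ on the polyhedral cell where $\phi_j=\ell_{z_i}$. On a face between cells $i$ and $i'$, the normal pointing into cell $i$ is a positive multiple of $\nabla V(z_i)-\nabla V(z_{i'})$. So the distributional divergence of $\Pi m_j$ is nonnegative.

The convex functions $\phi_j$ increase to $\phi$, so their gradients are locally uniformly bounded and converge almost everywhere to $\nabla\phi$. By the growth condition, $m_j=(\nabla V)^{-1}(\nabla\phi_j)$ is locally uniformly bounded, and it converges almost everywhere to $m$. Hence the divergence of $\Pi m$ is a nonnegative distribution, that is, a measure. Its mollifications converge almost everywhere to the density of its absolutely continuous part. At points of $\Omega_0$ they converge to $\tr(\Pi Dm)$, because $m$ is differentiable there. A nonnegative measure dominates its absolutely continuous part.
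\end{proof}

For Corollary \ref{cor:1}, take $\Pi$ to be the identity, which is allowed by (\ref{eq:mono}). Let $\gamma$ be the normal density, so that $\nabla\gamma=-\gamma\,\Sigma^{-1}\omega$. Take $\zeta$ to be $\gamma$ times a smooth cutoff, and let the cutoff increase to one with its gradient tending uniformly to zero. Lemma \ref{lem:3} and (\ref{eq:main}) give
$$\E[m^\top\Sigma^{-1}m]=\E[m^\top\Sigma^{-1}\omega]\geq\E\tr Dm\geq k.$$

For Proposition \ref{pr:2}, let $V(a,b)=b\cdot p(a)$. Write $T=Dp(a)$, $q=T^\top b$ and $S=\sum_jb_j\nabla^2p_j(a)$. Then
$$\nabla V=(q,\,p(a)),\qquad\nabla^2V=\begin{pmatrix}S&T^\top\\T&0\end{pmatrix}.$$
The gradient is one-to-one and satisfies the growth condition. The Hessian is invertible, and its quadratic form vanishes on an $n$-dimensional subspace, so $k=n$. The blocks of $M=\nabla^2V\,Dm$ are
$$M_{21}=TA_x,\qquad M_{22}=TA_y,\qquad M_{12}=SA_y+T^\top B_y.$$
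Since $M_{12}=M_{21}^\top$, and both $S$ and $M_{22}$ are positive semidefinite,
$$\tr A_x-\tr B_y=\tr\big((T^{-1})^\top S\,T^{-1}M_{22}\big)\geq0.$$
By (\ref{eq:main}), $\E\tr A_x\geq n/2$.

For $z=(a,b)$ and $z'=(a',b')$ in $\Gamma$, the inequality $V(z)\geq\ell_{z'}(z)$ and the convexity of $b\cdot p$ give
$$q'\cdot(a-a')\leq b\cdot(p(a)-p(a'))\leq q\cdot(a-a').$$
So Lemma \ref{lem:3} applies with $\Pi$ the projection on the $x$-coordinates. Take $\zeta$ to be the product of the density of $x$, a cutoff in $x$, and a function $\eta(y)\geq0$. No derivative of $\eta$ appears in the inequality. By approximation it therefore holds for bounded measurable $\eta$ with compact support, and then for the density of $y$. Removing the cutoff as before,
$$\E[A^\top\Sigma^{-1}A]=\E[A^\top\Sigma^{-1}x]\geq\E\tr A_x\geq n/2.\eqno\qedsymbol$$

\end{document}
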